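\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\R{\mathbb{R}}
\def\n{\mathbf{n}}
\def\d{\,\mathrm{d}}
\def\Iinf{I_{\inf}}
\def\IG{I_{\mathrm{G}}}
\def\KP{K_{\mathrm{P}}}
\def\KLS{K_{\mathrm{LS}}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Finite-Dimensional Reduction for the Infinite-Dimensional Isoperimetric Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_n$ be the isoperimetric profile of the $n$-fold product of a closed weighted Riemannian manifold, and let $\Iinf=\lim_n I_n$ be the profile of the infinite product. We prove that, for almost every fixed volume $a$,
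\[
0\le I_n(a)-\Iinf(a)\le C\,\frac{(\ln n)^p}{n},
\]
and that a polynomial rate holds at every volume. The nearly optimal sets use some coordinates freely and the others only through one sum of first eigenfunctions. Wherever $-\Iinf\Iinf''$ is smaller than the spectral gap, the reduction is exact: $I_n(a)=\Iinf(a)$ for all large $n$, and isoperimetric regions depend on boundedly many coordinates. No curvature assumption is needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the factor $\M$ is of the following kind.

\begin{condition}[Compactness]\label{cond}
$\M$ is a smooth, closed, connected Riemannian manifold of dimension $d\ge1$, and $\nu=e^{-V}\mathrm{vol}$ is a probability measure with $V\in C^\infty(\M)$.
\end{condition}

Give $\M^n$ the Riemannian product metric and the measure $\nu^{\otimes n}$. Write $|A|$ for the measure of a set and $\Per(A)$ for its weighted perimeter, and put
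\[
I_n(a):=\inf\{\Per(A):A\subseteq\M^n,\ |A|=a\},\qquad
\Iinf(a):=\lim_{n\to\infty}I_n(a)=\inf_{n\ge1}I_n(a).
\]
Minkowski content in place of perimeter gives the same profiles \cite{ADG}. Let $\KP$ be the spectral gap of $\M$, $\KLS\le\KP$ its log-Sobolev constant, and $\IG$ the Gaussian profile.

Under nonnegative curvature, Yu identified $\Iinf$ with the profile of the infinite product and showed that $\Iinf\le\sqrt{\KP}\,\IG$ \cite{YuLDP}. He then proved that $\Iinf(a)\sim\sqrt{\KLS}\,\IG(a)$ as $a\downarrow0$, and found the large- and moderate-deviation asymptotics of $I_n$ \cite{YuSmall}. Much less is known at a fixed volume. Barthe \cite{Barthe} showed that $\Iinf=I_1$ where $I_1$ touches a multiple of $\IG$ from above. Yu \cite{YuContact} extended this to a neighborhood of such a point, answering a question of Glaudo \cite{Glaudo}. In \cite{YuContact}, the characterization of $\Iinf$ for a general factor is named as the central open question of the subject. To our knowledge, no rate for the convergence $I_n(a)\to\Iinf(a)$ was known for a general factor. We reduce the fixed-volume problem to finite dimensions, approximately at all volumes and exactly at many.

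\begin{defn}\label{def}
A volume $a\in(0,1)$ is \emph{regular} if there are $H,\lambda\in\R$ such that
\begin{equation}\label{eq:regular}
\Iinf(v)\ge\Iinf(a)+H(v-a)-\frac{\lambda}{2\Iinf(a)}(v-a)^2\quad\text{for all $v$ near $a$}.
\end{equation}
It is \emph{subcritical} if this holds with some $\lambda<\KP$.
\end{defn}

The function $\Iinf$ is locally semiconcave (see Section \ref{sec:facts}), so it has a second-order expansion at almost every $a$. Such an $a$ is regular, and it is subcritical if $-\Iinf(a)\Iinf''(a)<\KP$. The Gaussian bound $\sqrt{\KP}\,\IG$ satisfies $-II''=\KP$ identically.

Fix an eigenfunction $\psi$ with eigenvalue $\KP$ and $\int\psi^2\d\nu=1$, and set
\[
S_m(y):=\frac1{\sqrt{2m}}\sum_{j=1}^{2m}(-1)^j\psi(y_j),\qquad y\in\M^{2m}.
\]
Our first result treats the problem in which the volume constraint is replaced by a penalty.

\begin{theorem}[Dimension Reduction]\label{thm:reduction}
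Assume Condition \ref{cond}. Let $a\in(0,1)$, $H\in\R$, and
\[
Q(v):=\tfrac\kappa2(v-a)^2-H(v-a).
\]
There are $p=p(d)$ and $\kappa_0=\kappa_0(\M,\nu,a,H)$ with the following property. For all $\kappa\ge\kappa_0$ and $n\ge4$, some $\hat A\subseteq\M^n$ satisfies
\begin{equation}\label{eq:reduction}
\Per(\hat A)+Q(|\hat A|)\le\inf_{v\in[0,1]}\bigl(\Iinf(v)+Q(v)\bigr)+\frac{(\kappa\ln n)^p}{n}.
\end{equation}
The set $\hat A$ is determined by at most $n/2$ of the coordinates and by the value of $S_{\lfloor n/4\rfloor}$ on a block of the other coordinates.
\end{theorem}

From this we obtain the main result.

\begin{theorem}[Fixed-Volume Isoperimetry]\label{thm:main}
Assume Condition \ref{cond}, and let $p=p(d)$ be as above. For every $a\in(0,1)$ there is $C$ such that, for all $n\ge2$,
\begin{equation}\label{eq:all}
0\le I_n(a)-\Iinf(a)\le Cn^{-1/(p+2)}.
\end{equation}
For every regular $a$, and hence for almost every $a$, there is $C$ such that, for all $n\ge2$,
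\begin{equation}\label{eq:ae}
0\le I_n(a)-\Iinf(a)\le C\,\frac{(\ln n)^p}{n}.
\end{equation}
\end{theorem}

At subcritical volumes the error vanishes.

\begin{theorem}[Exact Reduction]\label{thm:exact}
Assume Condition \ref{cond}, and let $a$ be subcritical. There is $k$ such that $I_n(a)=\Iinf(a)$ for all $n\ge k$. In every $\M^n$, every isoperimetric region of volume $a$ depends, up to a null set, on at most $k$ coordinates.
\end{theorem}

Subcritical volumes occur for every factor, and they occur in every range where the Gaussian bound is not sharp.

\begin{theorem}[Abundance of Subcritical Volumes]\label{thm:abundance}
Assume Condition \ref{cond}, and let $\mathcal S$ be the set of subcritical volumes.
\begin{enumerate}
\item The open set $\{a\in(0,1):\Iinf(a)<\sqrt{\KP}\,\IG(a)\}$ is nonempty, and $\mathcal S$ has positive measure in each of its components.
\item If $\M$ is oriented, $d\ge2$, and $\mathrm{Ric}+\mathrm{Hess}\,V\ge0$, then
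\[
\liminf_{a\downarrow0}\frac1{\ln(1/a)}\int_{\mathcal S\cap(a,1)}\frac{\mathrm{d}v}{v}\ge1-\frac{\KLS}{\KP}.
\]
\end{enumerate}
\end{theorem}

To prove Theorem \ref{thm:reduction}, we add one Gaussian coordinate and give sets a small reward for using it. A coordinate on which a minimizer depends only weakly can then be ``rotated'' into the Gaussian one by a measure-preserving flow. This strictly lowers the energy, so such a coordinate cannot exist.

Several ingredients have precedents. Perturbing the perimeter by the barycenter is due to Barchiesi, Brancolini and Julin \cite{BBJ}. Cutting a space into pieces that all satisfy the volume constraint is the idea behind localization \cite{LS}. Sums of eigenfunctions are used as test sets in \cite{YuLDP}. A comparison with sections under the margin $-II''<\KP$, as in Theorem \ref{thm:exact}, appears for contact points in \cite{YuContact}. For noise stability at a fixed noise level on finite alphabets, reductions to a few coordinates and a Gaussian part were developed in \cite{GKS,GKR}, and polynomial bounds were recently obtained by Wang \cite{Wang}. Perimeter corresponds to vanishing noise \cite{Neeman}, and we do not use those results.

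\begin{rem}
The first Edgeworth correction for $S_m$ has order $1/m$. We therefore expect the power of $n$ in \eqref{eq:ae} to be optimal where the Gaussian bound is sharp, but we prove no lower bound. We do not obtain a closed formula for $\Iinf$, and we do not treat noncompact factors.
\end{rem}

\begin{example}[Cubes and Tori]
The cube $[0,1]^n$ has the same profile as $(\R/2\mathbb Z)^n$ \cite[Remark 2.4]{MilmanSlab}, so Theorem \ref{thm:main} applies to it. If the formula for $\Iinf$ conjectured in \cite{YuContact} is too large by $\varepsilon$ at some volume, then a counterexample exists in a dimension polynomial in $1/\varepsilon$. Next, $\KLS<\KP$ whenever some first eigenfunction has $\int\psi^3\d\nu\ne0$ \cite{Rothaus}, as happens on the hexagonal flat torus. For this factor, the infinite-dimensional problem is exactly finite-dimensional on a positive proportion of small volumes, measured on the logarithmic scale.
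\end{example}

\section{Proof of Theorem \ref{thm:reduction}}

\subsection{Conventions and standard facts}\label{sec:facts}

From now on we rescale the metric so that $\KP=1$. The operators $\Delta$ and $\dv$ are the weighted ones. The line $\R$, with coordinate $z$, carries the standard Gaussian density $\varphi$. Thus $\dv(f(z)\partial_z)=f'-zf$. Constants $c,C>0$ depend only on $\M,\nu,a,H$, and $\kappa_0$ is taken large in terms of them. Norms and variances of functions on $\M$ refer to $\nu$, and $\|\cdot\|$ is the $L^2$ norm. Put
\[
J_n:=\inf(I_n+Q),\qquad J_\infty:=\inf(\Iinf+Q)=\lim_n J_n .
\]

\emph{Sets of finite perimeter} \cite{AFP,BCF}. Let $\sigma_A$ be the weighted perimeter measure of $A$ and $\n$ its inner normal, so that
\[
\int_A\dv Z=-\int\langle Z,\n\rangle\d\sigma_A .
\]
Single out a coordinate $x\in\M$. Let $W$ be the corresponding component of $\n$, and let $A_x$ be the sections of $A$. Then
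\begin{equation}\label{eq:slice}
\sqrt{1-|W|^2}\,\sigma_A=\int\sigma_{A_x}\d\nu(x),\qquad\text{hence}\q\sigma_A\le\int\sigma_{A_x}\d\nu(x)+|W|^2\sigma_A .
\end{equation}
The set $A$ is independent of $x$ exactly when $W=0$. If a diffeomorphism $\Theta$ preserves the measure, then $\n\,\sigma_{\Theta A}$ is the image under $\Theta$ of $(\mathrm d\Theta)^{-T}\n\,\sigma_A$.

\emph{Functions on $\M$.} If $u$ has mean zero and $|u|\le2$, then
\begin{equation}\label{eq:elliptic}
\|u\|_1\le C|Du|(\M),\qquad
\|\nabla\Delta^{-1}u\|_\infty\le C\|u\|_{2d}\le C\|u\|_1^{1/(2d)} .
\end{equation}
The middle inequality holds for all $u\in L^{2d}$ of mean zero.

\emph{Profiles.} By compactness, $\mathrm{Ric}+\mathrm{Hess}\,V\ge-K$ for some $K\ge0$, and the same bound holds on each $\M^n$. For $n\ge2$ we have $I_nI_n''\le K$ in the barrier sense \cite{Bayle}. Also $c\min(v,1-v)\le I_n(v)\le I_1(v)\le C$ by \cite{BH}. So the $I_n$, $n\ge2$, are uniformly semiconcave and Lipschitz on compact subsets of $(0,1)$, and the same holds for $\Iinf$.

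Let $A_0\subseteq\M^n$ be an isoperimetric region with perimeter $P_0$. Its weighted mean curvature $H_0$ lies between the one-sided derivatives of $I_n$ at $|A_0|$. The Heintze--Karcher inequality \cite{Morgan,MilmanDuke} states that its $r$-neighborhood $A_0^r$ satisfies
\begin{equation}\label{eq:HK}
|A_0^r|-|A_0|\le P_0\int_0^re^{H_0t+Kt^2/2}\d t .
\end{equation}
The same holds for the complement of $A_0$, with $-H_0$ in place of $H_0$.

\subsection{Simulating a Gaussian coordinate}

\begin{lemma}[Simulation Lemma]\label{lem:sim}
Let $A\subseteq\M^k\times\R$ have finite perimeter, and let $m$ be large in terms of $\M,\nu$. Put $s=\ln m-1$ and $\mu=(\ln m)^4/m$. The set
\[
\hat A:=\{(x,y)\in\M^k\times\M^{2m}:(x,S_m(y))\in A,\ |S_m(y)|\le s\}
\]
satisfies $\bigl||\hat A|-|A|\bigr|\le C\mu$ and $\Per(\hat A)\le\Per(A)+C\mu(1+\Per(A))$. In particular,
\begin{equation}\label{eq:Jlower}
\Per(A)+Q(|A|)\ge J_\infty .
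\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(\zeta)=\int e^{\zeta\psi}\d\nu$. At each point some derivative of $\psi$ of positive order is nonzero. Otherwise $\psi=-\Delta\psi$ would have a zero of infinite order, contrary to unique continuation \cite{Aronszajn}. The van der Corput estimate \cite[Ch.~VIII, Prop.~5]{Stein} then gives $|\ell(r+it)|\le C|t|^{-c}$ for $|r|\le1$. Consequently, for each $t_0>0$, $|\ell(r+it)|$ is bounded by a constant less than $1$ when $|t|\ge t_0$ and $|r|$ is small.

The Laplace transform of $S_m$ is $L(\zeta)=[\ell(\zeta/\sqrt{2m})\,\ell(-\zeta/\sqrt{2m})]^m$. It is even, so
\[
L(\zeta)=\exp\bigl(\zeta^2/2+O(|\zeta|^4/m)\bigr)\quad\text{for }|\zeta|\le c\sqrt m .
\]
For large $m$ and $|z|\le2\ln m$, the density of $S_m$ is
\[
f_m(z)=\frac1{2\pi}\int_\R e^{-z(z+it)}L(z+it)\d t .
\]
The range $|t|\le c\sqrt m/2$ contributes $(1+O(\mu))\varphi(z)$, and the rest is exponentially small in $m$. Hence $f_m=(1+O(\mu))\varphi$ on $|z|\le2\ln m$.

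Since $\Delta S_m=-S_m$, we have $\int|\nabla S_m|^2F'(S_m)=\int S_mF(S_m)$ for smooth $F$. So the image of $|\nabla S_m|^2\nu^{\otimes2m}$ under $S_m$ has density
\[
g_m(z)=\int_z^\infty tf_m(t)\d t=-\int_{-\infty}^z tf_m(t)\d t .
\]
By Chernoff's bound, the range $|t|>2\ln m$ contributes at most $e^{-(\ln m)^2}$. Hence $g_m=(1+O(\mu))\varphi$ on $|z|\le\ln m$.

If $F(x,z)$ is smooth and supported in $|z|\le\ln m$, Jensen's inequality gives
\[
\int|\nabla(F(x,S_m))|\le\iint\sqrt{f_m^2|\nabla_xF|^2+f_mg_m(\partial_zF)^2}\d z\d\nu^{\otimes k}\le(1+C\mu)\int|\nabla F| .
\]
Apply this to smooth approximations of the indicator of $A\cap\{|z|\le s\}$. That set has perimeter at most $\Per(A)+2\varphi(s)$, and its measure is within $2\varphi(s)$ of $|A|$. Both estimates follow, and letting $m\to\infty$ gives \eqref{eq:Jlower}.
\end{proof}

\subsection{A penalized problem}

Let $0<\theta\le1/e$ and $0<\delta\le\kappa^{-2}$. Define
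\[
\Gamma(b):=\begin{cases}-\theta\ln\bigl(1+b\sqrt{\delta/\theta}\bigr),&b\ge0,\\ -\sqrt{\theta\delta}\,b,&b<0.\end{cases}
\]
This function is convex and $C^{1,1}$, with $|\Gamma'|\le\sqrt{\theta\delta}$ and $\Gamma''\le\delta$. For $E\subseteq\M^N\times\R$ put
\[
b(E):=\int_Ez\in[-1,1],\qquad \F(E):=\Per(E)+Q(|E|)+\Gamma(b(E)).
\]
By $BV$ compactness, $\F$ has a minimizer $A$. Cylinders over subsets of $\M^N$ show that $\F(A)\le J_N\le I_1(a)$, so $\Per(A)\le C$. Write $\sigma=\sigma_A$, let $w$ be the $z$-component of $\n$, and set
\[
b:=b(A)=\int w\d\sigma,\qquad \eta^2:=\int w^2\d\sigma,\qquad \tau:=-\Gamma'(b).
\]
For a smooth, compactly supported vector field $Z$, the first variation of $\F$ gives
\begin{equation}\label{eq:first}
\int\bigl(\dv Z-\langle\nabla_\n Z,\n\rangle\bigr)\d\sigma+Q'(|A|)\int_A\dv Z-\tau\int_A\dv(zZ)=0 .
\end{equation}

\begin{lemma}\label{lem:basic}
For every set $E$ of finite perimeter and every $s\ge0$,
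\begin{equation}\label{eq:tail}
\sigma_E(|z|\ge s)\le\F(E)-\F(A)+C\kappa e^{-s^2/2}.
\end{equation}
If $N$ is large in terms of all other parameters, then
\begin{equation}\label{eq:basic}
b\ge\frac{c\sqrt{\theta\delta}}\kappa,\qquad \tau\le C\kappa b,\qquad \frac{c\theta\delta}\kappa\le\tau b\le\theta,\qquad cb^2\le\eta^2\le C\kappa b^2 .
\end{equation}
\end{lemma}

\begin{proof}
Replace $E$ by $E\cap\{|z|<s\}$. This removes $\sigma_E(|z|\ge s)$ from the perimeter and adds at most $2\varphi(s)$. It changes $|E|$ and $b(E)$ by at most $Ce^{-s^2/2}$. The new set has energy at least $\F(A)$, which gives \eqref{eq:tail}. In particular $\sigma$ has Gaussian tails in $z$. So \eqref{eq:first} extends to fields that are polynomial in $z$.

To bound $b$ from below we construct a competitor. Let $A_0\subseteq\M^N$ attain $J_N$. It is an isoperimetric region, and its volume $v_0$ is close to $a$ because $\kappa\ge\kappa_0$. Let $\rho$ be the signed distance to $\partial A_0$, negative inside $A_0$, and let $F(r)=|\{\rho\le r\}|-v_0$. By \eqref{eq:HK} for $A_0$ and its complement,
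\[
F(r)-F(-r)\le2P_0r+Cr^3\qquad(r>0).
\]
Moreover $F'\ge I_N(v_0+F)$ and $I_N$ is Lipschitz near $v_0$. Together with \eqref{eq:HK}, this gives $|F(r)-P_0r|\le Cr^2$ for all $r$.

For small $s>0$ let $A'=\{\rho\le sz\}$. Then
\[
|A'|=v_0+\int F(sz)\varphi\d z=v_0+O(s^2),\qquad b(A')=\int zF(sz)\varphi\d z\in[cs,Cs].
\]
Since $|\nabla\rho|\le1$,
\[
\Per(A')\le\frac{\sqrt{1+s^2}}s\int\varphi(r/s)\d F(r)=\frac{\sqrt{1+s^2}}s\int_0^\infty z\bigl(F(sz)-F(-sz)\bigr)\varphi\d z\le P_0+Cs^2 .
\]
Take $s=c_1\sqrt{\theta\delta}/\kappa$ with $c_1$ small. Then
\[
\F(A')\le J_N+C\kappa s^2-c\sqrt{\theta\delta}\,s\le J_N-c\theta\delta/\kappa .
\]
On the other hand, $\F(A)\ge J_\infty-\sqrt{\theta\delta}\,b$ by \eqref{eq:Jlower}. Since $J_N\to J_\infty$, the first bound in \eqref{eq:basic} follows. The bounds on $\tau$ follow from $\tau=\sqrt{\theta\delta}/(1+b\sqrt{\delta/\theta})$. Cauchy--Schwarz gives $b^2\le C\eta^2$.

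Finally, translate $A$ in the $z$ direction. The second variation is nonnegative:
\[
\int(z^2-1)\d\sigma+Q'(|A|)\int_A(z^2-1)+\kappa b^2-\tau\int_A(z^3-3z)+\Gamma''(b)\Bigl(\int zw\d\sigma\Bigr)^2\ge0 .
\]
Adding \eqref{eq:first} with $Z=z\partial_z$ yields
\[
\eta^2\le\kappa b^2+\tau b+\delta\eta^2\int z^2\d\sigma .
\]
By \eqref{eq:tail}, the last term is at most $C\kappa\delta\eta^2\le\eta^2/2$. This completes \eqref{eq:basic}.
\end{proof}

\subsection{Weak coordinates do not occur}

Let $W_i$ be the component of $\n$ along the $i$th copy of $\M$, and put $\epsilon_i^2:=\int|W_i|^2\d\sigma$. Then $\sum_i\epsilon_i^2\le\Per(A)\le C$. The heart of the proof is the following gap.

\begin{lemma}[Rotation Lemma]\label{lem:rotation}
There are $q,p_0\ge2$, depending only on $d$, such that the following holds for $\delta=\kappa^{-q}$ and $N$ as in Lemma \ref{lem:basic}. For each $i$,
\[
\epsilon_i=0\qquad\text{or}\qquad \epsilon_i\ge\sqrt\theta\,\bigl(\kappa\ln(1/\theta)\bigr)^{-p_0}.
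\]
\end{lemma}

\begin{proof}
Suppose that this fails for a coordinate $x\in\M$. Write $W=W_i$ and $\epsilon=\epsilon_i>0$, and set
\[
\alpha:=\epsilon/\sqrt\theta,\qquad \varrho:=\epsilon/b,\qquad R:=\ln(1/\epsilon).
\]
In this proof, $O(X)$ denotes a quantity of size at most $(\kappa R)^{q'}X$, and $o(X)$ means $O(\alpha^{c'}X)$. Here $q',c'>0$ depend only on $d$ and $q$. We have $\kappa R\le2\alpha^{-1/p_0}\ln(1/\alpha)$. So we may choose $p_0$ last, so large that each of the finitely many $o(1)$ factors below is at most $1/\kappa$. By \eqref{eq:basic},
\[
\varrho=O(\alpha),\qquad \epsilon+\eta+\tau=O(b),\qquad \theta=O(\tau b)=O(b^2).
\]
All boundary integrands below grow at most like $e^{|z|}$. By \eqref{eq:tail}, $\int_{|z|>R-1}e^{|z|}\d\sigma\le\epsilon^{10}$, which is smaller than every error term that we keep. We may therefore treat $z$ as $O(1)$ in pointwise estimates.

\smallskip
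\emph{Step 1: two averaging estimates.} Let $F$ be a smooth function of $x$ with mean $\bar F$, and let $f=\Delta^{-1}(F-\bar F)$. The Gauss--Green formula for the field $z\nabla f$ gives
\begin{equation}\label{eq:avg1}
\int_AzF=b\bar F+O(\epsilon\|F\|_\infty).
\end{equation}
The field with $x$-component $(z^2-1)\nabla f$ and $z$-component $z\Delta f$ is divergence-free. For this field, \eqref{eq:first} reads
\[
\int\Bigl((z^2-1)\nabla^2f(W,W)+zw\langle2\nabla f+\nabla\Delta f,W\rangle+w^2\Delta f\Bigr)\d\sigma=-\tau\int_Az\Delta f .
\]
Together with \eqref{eq:avg1}, this gives
\begin{equation}\label{eq:avg2}
\int w^2F\d\sigma=\eta^2\bar F+O(\epsilon b\|F\|_{C^2}).
\end{equation}

\smallskip
\emph{Step 2: the rotation.} Let $\E$ be the span of the eigenfunctions on $\M$ with eigenvalue in $(0,\kappa^3]$, and let $\Pi$ be the orthogonal projection onto $\E$. By Sobolev embedding, $\|f\|_{C^4}\le\kappa^{q_1}\|f\|$ on $\E$, with $q_1=q_1(d)$.

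Let $v(x)=|A_x|$. For $f\in\E$ we have $\int vf\d\nu=-\int\langle\nabla\Delta^{-1}f,W\rangle\d\sigma$, so $\|\Pi v\|=O(\epsilon)$. Define
\[
u:=-\Pi v/b,\qquad h:=-\Delta^{-1}u,\qquad g:=u-h,\qquad r:=\|u\|,\qquad r':=\|g\| .
\]
Let $h_1$ be the component of $u$ with eigenvalue $1$. It is also the component of $h$ with eigenvalue $1$. Expanding in eigenfunctions gives
\begin{equation}\label{eq:spectral}
r'\le r=O(\varrho),\qquad \|h-h_1\|\le Cr',\qquad \int\langle\nabla h,\nabla g\rangle\d\nu\ge r'^2 .
\end{equation}
Put
\[
Y:=W+w\nabla h,\qquad D^2:=\int|Y|^2\d\sigma+b^2r'^2,
\]
so that $D=O(\epsilon)$. We write $\N$ for any quantity that is
\[
O(\varrho\epsilon D+\alpha\theta\varrho^2).
\]
This covers $\varrho^2\epsilon^2=\alpha^2\theta\varrho^2$, as well as $\tau\varrho^2\epsilon\le\theta\varrho^3$ and $\epsilon^{10}$.

The field
\[
Z:=z\nabla h-u\,\partial_z
\]
is divergence-free, so its flow $\Theta_t$ preserves the measure. Let $B=\Theta_1(A)$, and put $v_B(x)=|B_x|$ and $\beta(x)=b(B_x)$. For a function $f(x,z)$ and $j\ge1$,
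\[
\frac{\mathrm d^j}{\mathrm dt^j}\int_{\Theta_tA}f=\int_{\Theta_tA}Z^jf=-\int(Z^{j-1}f)\circ\Theta_t\;\langle Z,\n\rangle\d\sigma .
\]
Also $\int|\langle Z,\n\rangle|\d\sigma=O(\varrho(\epsilon+\eta))=O(\epsilon)$. So this derivative is $O(\varrho^{j-1}\epsilon)$ when $f=z$ or when $f$ is a unit vector of $\E$.

For a unit vector $f\in\E$, Taylor's formula and \eqref{eq:avg1} give
\[
\int_Bf=\int vf\d\nu+\int_Az\langle\nabla h,\nabla f\rangle+O(\varrho\epsilon)=\int(v+bu)f\d\nu+O(\varrho\epsilon)=O(\varrho\epsilon).
\]
For $f=z$, we have $\int_AZz=-\int vu\d\nu=br^2$, and
\[
\int_AZ^2z=-\int_Az\langle\nabla h,\nabla u\rangle=-br^2+O(\varrho^2\epsilon).
\]
Therefore
\begin{equation}\label{eq:volumes}
\|\Pi v_B\|=O(\varrho\epsilon),\qquad b(B)=b+\tfrac12br^2+O(\varrho^2\epsilon).
\end{equation}

\smallskip
\emph{Step 3: the perimeters of the sections.} Let $\xi_t=(\mathrm d\Theta_t)^{-T}\n$, and let $\tilde W_t$ and $w_t$ be its $x$- and $z$-components. The other components do not change. Along a trajectory $(x_t,z_t)$, with covariant derivatives,
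\[
\dot{\tilde W}_t=-z_t\nabla^2h\,\tilde W_t+w_t\nabla u,\qquad \dot w_t=-\langle\nabla h,\tilde W_t\rangle .
\]
Hence
\begin{equation}\label{eq:norm}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}|\xi_t|^2=-z_t\nabla^2h(\tilde W_t,\tilde W_t)+w_t\langle\tilde W_t,\nabla g\rangle .
\end{equation}
Let $\omega=|W|+\varrho|w|$ and $U=W+w\nabla u=Y+w\nabla g$. In $L^2(\sigma)$ these have norms $O(\epsilon)$ and $O(D)$ respectively. After parallel transport to the initial point, we have for $t\in[0,1]$ and $|z|\le R$
\begin{equation}\label{eq:ode}
\tilde W_t=U-(1-t)w\nabla u+O(\varrho\omega),\qquad w_t=w+O(\varrho\omega).
\end{equation}

Put $T=1-|\xi_1|^2+|\tilde W_1|^2$. By \eqref{eq:slice} and concavity of the square root,
\[
\Per(A)-\int\Per(B_x)\d\nu=\int\bigl(1-\sqrt{1-T}\bigr)\d\sigma\ge\frac12\int T\d\sigma .
\]
Insert \eqref{eq:ode} into \eqref{eq:norm} and integrate in $t$. This gives
\begin{align*}
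T={}&|U|^2-2w\langle U,\nabla g\rangle+w^2\langle\nabla u,\nabla g\rangle+\tfrac23zw^2\nabla^2h(\nabla u,\nabla u)\\
&+O\bigl(\varrho\omega|U|+\varrho^2\omega^2+r'\varrho\omega(|w|+\omega)\bigr).
\end{align*}
The error term integrates to $\N$. The first three terms add up to $|Y|^2+w^2\langle\nabla h,\nabla g\rangle$. By \eqref{eq:avg2}, \eqref{eq:spectral} and \eqref{eq:basic},
\[
\int w^2\langle\nabla h,\nabla g\rangle\d\sigma\ge cb^2r'^2+\N .
\]

The cubic term is determined by the first variation. Since $W=U-w\nabla u$ and $\|h-h_1\|\le Cr'$,
\[
\int zw^2\nabla^2h(\nabla u,\nabla u)\d\sigma=\int z\nabla^2h_1(W,W)\d\sigma+\N .
\]
For the divergence-free field $z\nabla h_1-h_1\partial_z$, equation \eqref{eq:first} reads
\[
\int z\nabla^2h_1(W,W)\d\sigma=\tau\int_Ah_1=-\tau b\|h_1\|^2\ge-\tau br^2 .
\]
We conclude that
\begin{equation}\label{eq:perimeter}
\Per(A)-\int\Per(B_x)\d\nu\ge cD^2-\tfrac13\tau br^2+\N .
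\end{equation}

Each cylinder $\M\times B_x$ is a competitor for $\F$. Hence
\[
e(x):=\F(\M\times B_x)-\F(A)\ge0 .
\]
Let $\bar e=\int e\d\nu$. Since $|B|=|A|$, we have
\[
\int Q(v_B)\d\nu=Q(|A|)+\tfrac\kappa2\Var(v_B).
\]
By $\Gamma''\le\delta$ and \eqref{eq:volumes},
\[
\int\Gamma(\beta)\d\nu\le\Gamma(b)-\tfrac12\tau br^2+\tfrac\delta2\Var(\beta)+\N .
\]
Combining these with \eqref{eq:perimeter}, we obtain
\begin{equation}\label{eq:key}
\bar e+cD^2+\tfrac16\tau br^2\le\tfrac\kappa2\Var(v_B)+\tfrac\delta2\Var(\beta)+\N .
\end{equation}

\smallskip
\emph{Step 4: the two variances.} Let $W_B,w_B$ be the $x$- and $z$-components of the normal of $B$. Put $Y_B=W_B-w_B\nabla g$ and $\tilde\epsilon^2=\int|W_B|^2\d\sigma_B$. By \eqref{eq:ode} and the bound $\eta^2\le C\kappa b^2$,
\begin{equation}\label{eq:tilde}
\int|Y_B|^2\d\sigma_B\le CD^2+O(\varrho^2\epsilon^2),\qquad
\tilde\epsilon^2\le C\kappa^{2q_1+1}D^2+O(\varrho^2\epsilon^2).
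\end{equation}
In particular $\tilde\epsilon=O(\epsilon)$. Applying \eqref{eq:tail} to $\M\times B_x$ gives
\[
\int_{|z|\le R}(1+z^2)\d\sigma_{B_x}\le C\kappa+(1+R^2)e(x).
\]
So by \eqref{eq:slice}, every $f\in C^1(\M)$ with $\|\nabla f\|_\infty=o(1)$ satisfies
\begin{equation}\label{eq:marginal}
\int_{|z|\le R}(1+z^2)|\nabla f|^2\d\sigma_B\le C\kappa\|\nabla f\|^2+o(\bar e+\tilde\epsilon^2).
\end{equation}
The derivatives $Dv_B$ and $D\beta$ are the $x$-marginals of $W_B\sigma_B$ and $zW_B\sigma_B$. They have mass $O(\epsilon)$. By \eqref{eq:elliptic}, \eqref{eq:volumes} and $\epsilon\le\alpha$, both functions $f$ used below satisfy $\|\nabla f\|_\infty=o(1)$.

First take $f=-\Delta^{-1}(\beta-b(B))$. Then $\|\nabla f\|^2\le\Var(\beta)$ and
\[
\Var(\beta)=\int z\langle\nabla f,W_B\rangle\d\sigma_B\le\tilde\epsilon\,\bigl(C\kappa\Var(\beta)+o(\bar e+\tilde\epsilon^2)\bigr)^{1/2}+\N .
\]
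By Young's inequality and \eqref{eq:tilde},
\begin{equation}\label{eq:varbeta}
\Var(\beta)\le C\kappa^{2q_1+2}D^2+o(\bar e)+\N .
\end{equation}
We fix $q=2q_1+3$.

Next let $v'=v_B-|B|-\Pi v_B$ and $f=-\Delta^{-1}v'$, so that $\|\nabla f\|^2\le\kappa^{-3}\|v'\|^2$. Then
\[
\|v'\|^2=\int\langle\nabla f,W_B\rangle\d\sigma_B=\int\langle\nabla f,Y_B\rangle\d\sigma_B+\int\beta\,\langle\nabla f,\nabla g\rangle\d\nu .
\]
Because $g\in\E$ and $f\perp\E$, the function $\langle\nabla f,\nabla g\rangle$ has mean zero. So the last integral is $O(\varrho)\|v'\|\Var(\beta)^{1/2}$. We bound the other integral by Cauchy--Schwarz, \eqref{eq:marginal} and \eqref{eq:tilde}. Young's inequality and \eqref{eq:varbeta} then give
\[
\|v'\|^2\le C\kappa^{-2}D^2+o(\bar e+D^2)+\N .
\]
Since $\Var(v_B)=\|v'\|^2+\|\Pi v_B\|^2=\|v'\|^2+\N$, we have shown that
\[
\tfrac\kappa2\Var(v_B)+\tfrac\delta2\Var(\beta)\le\frac C\kappa D^2+o(\bar e+D^2)+\N .
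\]

\smallskip
\emph{Step 5: conclusion.} Insert the last bound into \eqref{eq:key}. Since $\kappa\ge\kappa_0$ and $\theta=O(\tau b)$,
\[
D^2+\theta r^2=O(\varrho\epsilon D+\alpha\theta\varrho^2).
\]
By Young's inequality, $D^2+\theta r^2=O(\alpha\theta\varrho^2)$. As $\theta=O(b^2)$ and $b\varrho=\epsilon$, this gives $D=o(\epsilon)$ and $br=o(\epsilon)$. But $W=Y-w\nabla h$, so
\[
\epsilon\le D+O(br)=o(\epsilon),
\]
which is a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

Put $\theta=(\kappa\ln n)^{2p_0+1}/n$. If $\theta>1/e$, then $\hat A=\emptyset$ satisfies \eqref{eq:reduction} with $p=2p_0+3$. So assume $\theta\le1/e$. In particular $n\ge\kappa$ is large.

Choose $N$ so large that Lemma \ref{lem:rotation} applies and $J_N\le J_\infty+\theta$. Since $\sum_i\epsilon_i^2\le C$, the minimizer $A$ depends on $z$ and on
\[
k\le C(\kappa\ln n)^{2p_0}/\theta\le n/2
\]
of the coordinates in $\M^N$. Moreover,
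\[
\Per(A)+Q(|A|)=\F(A)-\Gamma(b)\le J_\infty+\theta+\theta\ln(2/\theta).
\]
Regard $A$ as a subset of $\M^k\times\R$, and apply Lemma \ref{lem:sim} with $m=\lfloor n/4\rfloor$. This increases $\Per+Q$ by at most $C\kappa(\ln n)^4/n$. The resulting set $\hat A\subseteq\M^n$ has the required form and satisfies \eqref{eq:reduction} with $p=2p_0+3$. \qed

\section{Proof of Theorem \ref{thm:main}}

It suffices to consider large $n$. Let $v_n$ be the volume of the set given by Theorem \ref{thm:reduction}, and put $\mu_n=(\kappa\ln n)^p/n$. Since $J_\infty\le\Iinf(a)$,
\begin{equation}\label{eq:vn}
I_n(v_n)+Q(v_n)\le\Iinf(a)+\mu_n .
\end{equation}

For \eqref{eq:all}, take $H=0$ and $\kappa=n^{1/(p+2)}$. Then $\mu_n\le C/\kappa$, and \eqref{eq:vn} shows that $v_n\to a$. The profiles are uniformly Lipschitz near $a$, so
\[
I_n(a)\le I_n(v_n)+C|v_n-a|\le\Iinf(a)+\mu_n+C|v_n-a|-\tfrac\kappa2(v_n-a)^2\le\Iinf(a)+\frac{C'}\kappa .
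\]

For \eqref{eq:ae}, take $H$ from \eqref{eq:regular}. Since $\Iinf\ge0$, we can fix $\kappa\ge\kappa_0$, independently of $n$, such that
\[
G_n(v):=I_n(v)+Q(v)-\Iinf(a)\ge\tfrac\kappa4(v-a)^2\qquad\text{for all $v\in[0,1]$ and all $n$}.
\]
By \eqref{eq:vn}, $G_n(v_n)\le\mu_n$, and so $(v_n-a)^2\le4\mu_n/\kappa$. The functions $G_n$ are nonnegative and uniformly semiconcave near $a$. Hence
\[
I_n(a)-\Iinf(a)=G_n(a)\le G_n(a)+G_n(2v_n-a)\le2G_n(v_n)+C(v_n-a)^2\le C'\mu_n .
\]
This proves \eqref{eq:ae}. \qed

\section{Proof of Theorem \ref{thm:exact}}

Put $J=\Iinf(a)$. Suppose that \eqref{eq:regular} holds for $|v-a|\le2s$ with some $\lambda<1$, and fix $\lambda'\in(\max(\lambda,0),1)$. For a large constant $C_1$, the function
\[
\tilde Q(v):=-H(v-a)+\frac{\lambda'}{2J}(v-a)^2+C_1\bigl(|v-a|-s\bigr)_+^2
\]
satisfies
\begin{equation}\label{eq:growth}
\Iinf(v)+\tilde Q(v)\ge J+c(v-a)^2\qquad(0\le v\le1).
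\end{equation}
Let $A\subseteq\M^n$ minimize $\Per(A)+\tilde Q(|A|)$. The minimum tends to $J$ as $n\to\infty$. By \eqref{eq:growth}, $|A|\to a$ and $\Per(A)\to J$. Define $\epsilon_i$ as before.

We claim that there are $n_0$ and $\epsilon_0>0$ such that, for $n\ge n_0$, no such minimizer has $0<\epsilon_i<\epsilon_0$. Otherwise there is a sequence of minimizers with $n\to\infty$, each having a coordinate $x$ with $0<\epsilon:=\epsilon_i\to0$. In this section $o(\cdot)$ has its usual meaning along that sequence.

Let $v(x)=|A_x|$, $\bar v=|A|$, and $\mathsf V=\Var(v)$. Put
\[
e(x):=\Per(A_x)+\tilde Q(v(x))-\Per(A)-\tilde Q(\bar v)\ge0,\qquad \bar e:=\int e\d\nu .
\]
By \eqref{eq:slice}, $\int\Per(A_x)\d\nu\le\Per(A)-\epsilon^2/2$. Once $|\bar v-a|\le s/2$, it follows that
\begin{equation}\label{eq:sections}
\bar e+\frac{\epsilon^2}2\le\frac{\lambda'}{2J}\mathsf V+C_1\int_{|v-\bar v|>s/2}(v-\bar v)^2\d\nu .
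\end{equation}
In particular, $\bar e+\epsilon^2\le C\mathsf V$ and $\mathsf V>0$. By \eqref{eq:elliptic}, $\|v-\bar v\|_1\le C\epsilon\to0$.

Let $u$ be any function on $\M$ with $|u|\le|v-\bar v|$, and let $f=-\Delta^{-1}(u-\int u\d\nu)$. Then $\|\nabla f\|^2\le\|u\|^2\le\mathsf V$, and $\|\nabla f\|_\infty\to0$ by \eqref{eq:elliptic}. Since $\Per(A_x)\le\Per(A)+e(x)+C|v(x)-\bar v|$, \eqref{eq:slice} gives
\begin{align*}
\int|\nabla f|^2\d\sigma_A&\le\Per(A)\|\nabla f\|^2+C\|\nabla f\|_\infty\|\nabla f\|\,\mathsf V^{1/2}+\|\nabla f\|_\infty^2(\bar e+\epsilon^2)\\
&=J\|\nabla f\|^2+o(\mathsf V).
\end{align*}
Therefore
\begin{equation}\label{eq:dual}
\int u\,(v-\bar v)\d\nu=\int\langle\nabla f,W\rangle\d\sigma_A\le\epsilon\bigl(J\|\nabla f\|^2+o(\mathsf V)\bigr)^{1/2}.
\end{equation}

Taking $u=v-\bar v$ gives $\mathsf V\le(J+o(1))\epsilon^2$. Now take $u=(v-\bar v)\mathbf 1_{\{|v-\bar v|>s/2\}}$. The functions $u/\sqrt{\mathsf V}$ are bounded in $L^2$ and supported on sets whose measure tends to zero. So they tend to zero weakly, and compactness of $\Delta^{-1}$ gives $\|\nabla f\|^2=o(\mathsf V)$. By \eqref{eq:dual}, the last integral in \eqref{eq:sections} is $o(\epsilon^2)$. Thus \eqref{eq:sections} yields $\epsilon^2\le(\lambda'+o(1))\epsilon^2$, which is impossible. This proves the claim.

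Since $\sum_i\epsilon_i^2\le C$, for $n\ge n_0$ every minimizer depends on at most $k:=\lceil C/\epsilon_0^2\rceil$ coordinates. Letting $n\to\infty$, we see that the minimum of $\Per+\tilde Q$ on $\M^k$ equals $J$. By \eqref{eq:growth}, a minimizer there has volume $a$, so $I_k(a)=J$.

Finally, let $A$ be an isoperimetric region of volume $a$ in $\M^n$ with $n\ge k$. The cylinder $A\times\M^{n_0}$ minimizes $\Per+\tilde Q$. Hence $A$ depends on at most $k$ coordinates. \qed

\section{Proof of Theorem \ref{thm:abundance}}

Write $I=\Iinf$. Almost every volume outside $\mathcal S$ satisfies $-II''\ge1$. Lemma \ref{lem:sim}, applied to half-lines, and continuity of $I$ give $I\le\IG$.

(1) Suppose that $I=\IG$ everywhere. Then $I_1\ge\IG$. By the P\'olya--Szeg\H{o} inequality, the monotone rearrangement of $\psi$ on the Gaussian line has Dirichlet energy at most $1$, and its variance is $1$. It is therefore linear, which is impossible since $\psi$ is bounded. So $\{I<\IG\}$ is nonempty.

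Let $(a_1,a_2)$ be a component of this set, and suppose that $\mathcal S$ is null in it. The singular part of $I''$ is nonpositive by semiconcavity. Since $\IG''=-1/\IG$, we obtain, as distributions on $(a_1,a_2)$,
\[
(I-\IG)''\le-\frac1I+\frac1{\IG}<0 .
\]
So $I-\IG$ is concave there, and it tends to zero at both endpoints. Hence $I\ge\IG$ on $(a_1,a_2)$, a contradiction.

(2) Now $I$ is concave, and $I'>0$ on some interval $(0,a_0)$. The small-volume theorem of \cite{YuSmall} states that
\[
\frac{I(a)^2}{2a^2}=(\KLS+o(1))\ln\frac1a\qquad(a\downarrow0).
\]
Let $\mathcal B=(a,a_0)\setminus\mathcal S$. Then
\[
\int_{\mathcal B}\frac{I'}I\d v\le\int_a^{a_0}(-I'')I'\d v\le\frac{I'(a+)^2}2\le\frac{I(a)^2}{2a^2}=(\KLS+o(1))\ln\frac1a .
\]
By concavity, $1/v-I'/I\ge0$, and
\[
\int_a^{a_0}\Bigl(\frac1v-\frac{I'}I\Bigr)\d v=\ln\frac{I(a)/a}{I(a_0)/a_0}=o\Bigl(\ln\frac1a\Bigr).
\]
Therefore $\int_{\mathcal B}\mathrm{d}v/v\le(\KLS+o(1))\ln(1/a)$. Since we have normalized $\KP=1$, this is the assertion. \qed

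\begin{thebibliography}{99}

\bibitem{ADG} L.~Ambrosio, S.~Di Marino, and N.~Gigli. Perimeter as relaxed Minkowski content in metric measure spaces. \emph{Nonlinear Anal.}, 153:78--88, 2017.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{Aronszajn} N.~Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.}, 36:235--249, 1957.

\bibitem{BBJ} M.~Barchiesi, A.~Brancolini, and V.~Julin. Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality. \emph{Ann. Probab.}, 45:668--697, 2017.

\bibitem{BCF} M.~Barchiesi, F.~Cagnetti, and N.~Fusco. Stability of the Steiner symmetrization of convex sets. \emph{J. Eur. Math. Soc.}, 15:1245--1278, 2013.

\bibitem{Barthe} F.~Barthe. Extremal properties of central half-spaces for product measures. \emph{J. Funct. Anal.}, 182:81--107, 2001.

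\bibitem{Bayle} V.~Bayle. \emph{Propri\'et\'es de concavit\'e du profil isop\'erim\'etrique et applications}. PhD thesis, Universit\'e Joseph Fourier, Grenoble, 2003.

\bibitem{BH} S.~G. Bobkov and C.~Houdr\'e. Isoperimetric constants for product probability measures. \emph{Ann. Probab.}, 25:184--205, 1997.

\bibitem{GKR} B.~Ghazi, P.~Kamath, and P.~Raghavendra. Dimension reduction for polynomials over Gaussian space and applications. arXiv:1708.03808.

\bibitem{GKS} B.~Ghazi, P.~Kamath, and M.~Sudan. Decidability of non-interactive simulation of joint distributions. arXiv:1607.04322.

\bibitem{Glaudo} F.~Glaudo. On the isoperimetric profile of the hypercube. arXiv:2305.20051.

\bibitem{LS} L.~Lov\'asz and M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms}, 4:359--412, 1993.

\bibitem{MilmanDuke} E.~Milman. Isoperimetric and concentration inequalities: equivalence under curvature lower bound. \emph{Duke Math. J.}, 154:207--239, 2010.

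\bibitem{MilmanSlab} E.~Milman. Isoperimetric inequalities on slabs with applications to cubes and Gaussian slabs. arXiv:2403.06602.

\bibitem{Morgan} F.~Morgan. Manifolds with density. \emph{Notices Amer. Math. Soc.}, 52:853--858, 2005.

\bibitem{Neeman} J.~Neeman. Testing surface area with arbitrary accuracy. arXiv:1309.1387.

\bibitem{Rothaus} O.~S. Rothaus. Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 42:102--109, 1981.

\bibitem{Stein} E.~M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\bibitem{Wang} H.~Wang. Polynomial sample complexity of noninteractive simulation over finite alphabets. arXiv:2611.11974.

\bibitem{YuLDP} L.~Yu. Large deviations principle for isoperimetry and its equivalence to nonlinear log-Sobolev inequalities. arXiv:2510.04030.

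\bibitem{YuSmall} L.~Yu. Sharp small-volume isoperimetry from log-Sobolev inequalities. arXiv:2609.23537.

\bibitem{YuContact} L.~Yu. Dimension-free isoperimetry near Gaussian contact points. arXiv:2610.18351.

\end{thebibliography}

\end{document}
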